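\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\bL}{\mathbb L}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\Vopenka}{Vop\v{e}nka}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rank}{rank}

\title{Makowsky's Theorem for Virtual Large Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
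\subjclass[2020]{03E55, 03C95, 03C75, 03E02}

\begin{document}

\begin{abstract}
Boney, Dimopoulos, Gitman and Magidor introduced pseudo-models in order to describe virtual large cardinals by compactness. We prove that the virtual \Vopenka\ principle holds if and only if every logic has an $\omega$-pseudo-compactness cardinal, and that one $\omega$-Erd\H{o}s cardinal suffices for all countable logics. We also analyze second-order logic and $\bL_{\kappa,\omega}$. The results answer all four questions of their paper and correct two of its claims.
\end{abstract}

\maketitle

\section{Introduction}

Several large cardinals measure how much of first-order model theory survives in a stronger logic. Strongly compact cardinals do this for $\bL_{\kappa,\omega}$ and $\bL_{\kappa,\kappa}$. Magidor \cite{Mag71} identified the compactness and L\"owenheim--Skolem--Tarski numbers of second-order logic $\bL^2$ with the least extendible and the least supercompact cardinal. Makowsky \cite{Mak} proved that \Vopenka's principle is equivalent to the existence of strong compactness cardinals for all logics.

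Boney, Dimopoulos, Gitman and Magidor \cite{BDGM} carried this program over to virtual large cardinals. They replaced models by \emph{$\lambda$-pseudo-models}, in which the symbols of a theory are interpreted fewer than $\lambda$ at a time. They concluded that Makowsky's theorem does not transfer, and they left four questions open. Other parts of their paper have since been developed in \cite{BO,Luc}, but we know of no answers to these questions.

Our main result is that Makowsky's theorem does transfer. Consider the statement ``$\kappa$ is a $\lambda$-pseudo-compactness cardinal for $\cL$''. Three ways of asserting it for every logic $\cL$ give three different axioms.
\begin{enumerate}
\item \emph{Some $\kappa$ works for $\lambda=\omega$}, or equivalently, \emph{for each $\lambda$ some $\kappa$ works}. This is the virtual \Vopenka\ principle (Theorem~\ref{main}).
\item \emph{Some $\kappa$ works for $\lambda=\kappa^+$}. This is the existence of virtually $C^{(n)}$-extendible cardinals for all $n$ (Theorem~\ref{diagonal}).
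\item \emph{Some $\kappa$ works for all $\lambda$}. This is \Vopenka's principle, by Makowsky's theorem.
\end{enumerate}
In \cite[Corollary 4.26]{BDGM} the first two are stated to be equivalent.\footnote{All references to \cite{BDGM} are to the arXiv version of February 2022.} They differ because a virtual embedding can move $\kappa$ arbitrarily far while fixing many ordinals between its critical point and $\kappa$.

The same phenomenon governs Magidor's two theorems. Their virtual forms hold if $L$ has no $\omega$-Erd\H{o}s cardinal, and both fail if there is an $\omega$-Erd\H{o}s cardinal. The equivalence of $\bL_{\kappa,\omega}$ with $\bL_{\kappa,\kappa}$ also fails virtually. If $2^\kappa=\kappa^+$, weak compactness of $\kappa$ already provides pseudo-models for $\bL_{\kappa,\omega}$-theories of every size.

The combinatorial use of Erd\H{o}s cardinals below is due to Shelah \cite{She}; see also \cite{ES}. The closest earlier work is that of Gitman and Hamkins \cite{GH} and Wilson \cite{Wil}, who connected the virtual \Vopenka\ principle with the failure of Kunen's inconsistency and with $\omega$-Erd\H{o}s cardinals. Our results concern only the virtual hierarchy. We leave two cases unsettled: $\bL^2$ when there is an $\omega$-Erd\H{o}s cardinal in $L$ but not in $V$, and $\bL_{\kappa,\omega}$ when $2^\kappa>\kappa^+$.

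Section~\ref{prelim} contains the definitions and two lemmas on Erd\H{o}s cardinals. Section~\ref{vopenka} proves the virtual form of Makowsky's theorem. Section~\ref{second} treats second-order logic, and Section~\ref{infinitary} treats infinitary logic.

\section{Pseudo-models and large cardinals}\label{prelim}

\subsection{Pseudo-models}
We work in ZFC, so statements about all logics or all classes are schemes. A \emph{logic} $\cL$ is an abstract logic in the sense of \cite[Definition 2.1]{BDGM}. It assigns a set $\cL(\tau)$ of sentences to each language $\tau$, and its satisfaction relation respects isomorphisms and reducts. A \emph{renaming} is a bijection $f:\tau\to\rho$ preserving the kinds and arities of symbols. It induces a bijection $f_*:\cL(\tau)\to\cL(\rho)$ that respects satisfaction, and $f\mapsto f_*$ commutes with composition and restriction. Structures are nonempty. A theory is \emph{${<}\kappa$-satisfiable} if all its subsets of size less than $\kappa$ have models. We write $\Phi$ for Magidor's second-order sentence, whose models are the copies of the structures $(V_\beta,\in)$.

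\begin{defin}[{\cite[Definitions 4.3 and 4.5]{BDGM}}]
Let $\lambda$ be infinite and let $T\subseteq\cL(\tau)$. A $\tau^*$-structure $\cM$ is a \emph{$\lambda$-pseudo-model} of $T$ if there is a set $\cF$ of renamings, from subsets of $\tau$ of size less than $\lambda$ onto subsets of $\tau^*$, such that:
\begin{enumerate}
\item $\emptyset\in\cF$;
\item whenever $f\in\cF$ and $\tau_0\subseteq\tau$ has size less than $\lambda$, some $g\in\cF$ extends $f$ and is defined on $\tau_0$;
\item $\cM\vDash f_*(\phi)$ for all $f\in\cF$ and $\phi\in T\cap\cL(\dom f)$.
\end{enumerate}
Such an $\cF$ is called a \emph{forth system}. We call $\kappa$ a \emph{$\lambda$-pseudo-compactness cardinal} for $\cL$ if all ${<}\kappa$-satisfiable $\cL$-theories have $\lambda$-pseudo-models.
\end{defin}

By restricting renamings, a $\lambda$-pseudo-model is a $\lambda'$-pseudo-model for every infinite $\lambda'\leq\lambda$. If $|\tau|<\lambda$, it yields an actual model.

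\begin{obs}\label{generic}
Forcing with $\cF$ below some $f\in\cF$ produces an injection $g:\tau\to\tau^*$ extending $f$. On every $\tau_0\in V$ of size less than $\lambda$, the map $g$ agrees with a member of $\cF$.
\end{obs}

Thus, under $g$, the structure $\cM$ satisfies every sentence of $T$ with fewer than $\lambda$ symbols, where satisfaction is computed in $V$. The following example answers \cite[Question 4.10]{BDGM}.

\begin{example}
There is a theory with an $\omega$-pseudo-model and no $\omega_1$-pseudo-model. Use the quantifier ``there are infinitely many'' to say that $<$ orders a predicate $P$ in type $\omega$, and write $\bar n$ for the $n$th element of $P$. Fix distinct sets $r_\alpha\subseteq\omega$ for $\alpha<\omega_1$. Using constants $c_n,d_\alpha,e_\alpha$ and a binary relation $E$, add the sentences
\[
P(e_\alpha),\qquad e_\alpha=\bar n\rightarrow c_n=d_\alpha,\qquad
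\bar n\,E\,d_\alpha\ \ (n\in r_\alpha),\qquad \neg\,\bar n\,E\,d_\alpha\ \ (n\notin r_\alpha).
\]
Consider the natural structure on $\omega\sqcup\mathcal P(\omega)$, with infinitely many names for each element. Take the finite interpretations that assign $r_\alpha$ to $d_\alpha$, and that assign $r_\alpha$ to $c_n$ whenever they assign $n$ to $e_\alpha$. These give a forth system, since a new $e_\alpha$ can be assigned any $n$ for which $c_n$ is not yet interpreted. In an $\omega_1$-pseudo-model, however, some renaming interprets $P,<,E$ and all the $c_n$. Extending it to $d_\alpha$ and $e_\alpha$ shows that each $r_\alpha$ is coded by one of the countably many $c_n$, which is impossible.
\end{example}

\subsection{Large cardinals}
A \emph{virtual embedding} between structures $A,B\in V$ is an elementary embedding that exists in a set-forcing extension. We write $A\sqsubseteq B$ if there is one. In the game $G(A,B)$, players I and II alternately choose $a_n\in A$ and $b_n\in B$. Player II wins if $(a_0,\dots,a_n)$ and $(b_0,\dots,b_n)$ have the same type for every $n$. By \cite{BGS}, $A\sqsubseteq B$ holds exactly when II has a winning strategy. The game is closed, so it is determined, and $\sqsubseteq$ is absolute between $V$ and $L$. The relation is also computed correctly by $V_\alpha$ whenever $\alpha=\beth_\alpha$. Virtual embeddings can be composed in a common extension.

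\begin{defin}\
\begin{enumerate}
\item The \emph{virtual \Vopenka\ principle} says that every proper class of structures in one language has distinct members $A\sqsubseteq B$.
\item A cardinal $\kappa$ is \emph{virtually extendible} if for all $\alpha>\kappa$ some virtual $j:V_\alpha\to V_\beta$ has $\crit j=\kappa$ and $j(\kappa)>\alpha$. Restricting $\alpha$ and $\beta$ to the class $C^{(n)}$ of $\Sigma_n$-correct ordinals defines \emph{virtually $C^{(n)}$-extendible}.
\item A cardinal $\kappa$ is \emph{virtually supercompact}, or \emph{remarkable}, if for all $\alpha>\kappa$ there are $\bar\alpha<\kappa$ and a virtual $j:V_{\bar\alpha}\to V_\alpha$ with $j(\crit j)=\kappa$. See \cite{GS} for equivalent forms.
\item A cardinal $\delta$ is \emph{$\omega$-Erd\H{o}s} if it is inaccessible and $\delta\to(\omega)^{<\omega}_\gamma$ for all $\gamma<\delta$.
\end{enumerate}
\end{defin}

By a theorem of Silver, the least $\delta$ with $\delta\to(\omega)^{<\omega}_2$ is $\omega$-Erd\H{o}s \cite[\S7]{Kan}. The next two lemmas are essentially known (see \cite{She,ES} for the first and \cite{Wil} for the second). We prove the forms we need.

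\begin{lemma}\label{wqo}
Suppose that $\delta$ is $\omega$-Erd\H{o}s and $\langle A_i\mid i<\delta\rangle$ are structures in one language of size less than $\delta$. Then $A_i\sqsubseteq A_k$ for some $i<k$.
\end{lemma}

\begin{proof}
Otherwise fix a winning strategy $s_{ik}$ for I in $G(A_i,A_k)$ for all $i<k$. For $i_0<\dots<i_{n+1}$, define $x(i_0,\dots,i_{n+1})\in A_{i_0}$ by recursion on $n$:
\[
x(i_0,\dots,i_{n+1})=s_{i_0i_1}\bigl(x(i_1,i_2),\,x(i_1,i_2,i_3),\,\dots,\,x(i_1,\dots,i_{n+1})\bigr).
\]
For $n=0$ this is the opening move. Color $\{i_0,\dots,i_{n+1}\}$ by the type of $x(i_0,i_1),\dots,x(i_0,\dots,i_{n+1})$ in $A_{i_0}$. There are fewer than $\delta$ colors, so there is a homogeneous sequence $i_0<i_1<\cdots$. The play with $a_n=x(i_0,\dots,i_{n+1})$ and $b_n=x(i_1,\dots,i_{n+2})$ follows $s_{i_0i_1}$. By homogeneity II wins it, a contradiction.
\end{proof}

\begin{lemma}\label{kunen}
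Suppose that $\alpha=\beth_\alpha$, that $j:V_\alpha\to V_\beta$ is virtual, and that $\crit j<\eta=j(\eta)$. Then $L$ has an $\omega$-Erd\H{o}s cardinal.
\end{lemma}

\begin{proof}
If not, let $c:[\eta]^{<\omega}\to2$ be the $<_L$-least coloring without an infinite homogeneous set. This property expresses the well-foundedness of a tree, so it is absolute, and $j(c)=c$. Let $\gamma_n=j^n(\crit j)<\eta$. For every finite $s\subseteq\gamma_m$ we have
\[
c(s\cup\{\gamma_m,\dots,\gamma_{m+k}\})=c(s\cup\{\gamma_{m+1},\dots,\gamma_{m+k+1}\}).
\]
For $m=0$ this holds because $j(s)=s$. Applying $j$ to the statement for $m$ gives the statement for $m+1$. By repeatedly shifting its last consecutive block downward, we can turn any $n$-element set of $\gamma_i$'s into $\{\gamma_0,\dots,\gamma_{n-1}\}$ without changing its color. So $\{\gamma_n\mid n<\omega\}$ is homogeneous, a contradiction.
\end{proof}

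\section{\Vopenka\ for pseudo-compactness}\label{vopenka}

In this section we prove the virtual counterpart of the following result.

\begin{theorem}[Makowsky \cite{Mak}]
\Vopenka's principle holds if and only if every logic has a strong compactness cardinal.
\end{theorem}

The approach in \cite{BDGM} is to look for a compactness cardinal among the critical points of virtual embeddings. We instead regard theories themselves as first-order structures and embed one in another.

Fix a logic $\cL$ and an infinite cardinal $\mu$. Let $\sigma$ be a language with exactly $\mu$ symbols of each kind and arity, and let $\nu=\mu+|\cL(\sigma)|$. Call a language \emph{full} if it has at least $\mu$ symbols of each kind and arity. Adding unused symbols preserves ${<}\kappa$-satisfiability, and a pseudo-model for the larger language is one for the smaller. It is therefore enough to consider full languages.

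\begin{defin}
Let $\tau$ be full and $T\subseteq\cL(\tau)$. The universe of the structure $S(T)$ consists of all renamings $e$ from $\sigma$ onto a subset of $\tau$. Its relations are
\[
P_\phi(e)\iff e_*(\phi)\in T,\qquad Q_{a,b}(e,e')\iff e(a)=e'(b),
\]
for $\phi\in\cL(\sigma)$ and $a,b\in\sigma$.
\end{defin}

The language of $S(T)$ has size $\nu$ and does not depend on $T$.

\begin{lemma}\label{transfer}
Let $T\subseteq\cL(\tau)$ and $T'\subseteq\cL(\tau')$, with $\tau,\tau'$ full. Suppose that $S(T)\sqsubseteq S(T')$ and that $T'$ is ${<}\kappa$-satisfiable for some $\kappa>\nu+|\tau|^\mu$. Then $T$ has a $\mu^+$-pseudo-model.
\end{lemma}

\begin{proof}
Fix a winning strategy for II in $G(S(T),S(T'))$. Suppose I plays $e_0,\dots,e_n$ with $\ran e_0\subseteq\dots\subseteq\ran e_n$, and the strategy answers $e'_0,\dots,e'_n$. Associate to this position the renaming $f=e'_n\circ e_n^{-1}$. Since the relations $Q_{a,b}$ are preserved, $f$ extends the renamings associated to the earlier positions. Let $\cF$ consist of all these renamings and $\emptyset$. Every subset of $\tau$ of size at most $\mu$ lies in the range of an element of $S(T)$, so $\cF$ has the extension property.

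Let $\psi\in T\cap\cL(\dom f)$, say $\psi=(e_n)_*(\phi)$. Then $P_\phi(e_n)$ holds, hence so does $P_\phi(e'_n)$, and therefore $f_*(\psi)=(e'_n)_*(\phi)\in T'$. There are at most $|\tau|^\mu$ positions, and each contributes at most $\nu$ sentences $f_*(\psi)$. So all these sentences together form a subset of $T'$ of size less than $\kappa$. Any model of this subset is a $\mu^+$-pseudo-model of $T$, as witnessed by $\cF$.
\end{proof}

\begin{theorem}\label{erdos}
If there is an $\omega$-Erd\H{o}s cardinal $\delta>\nu$, then $\cL$ has a $\mu^+$-pseudo-compactness cardinal. In particular, one $\omega$-Erd\H{o}s cardinal yields $\omega_1$-pseudo-compactness cardinals for all logics with countably many sentences in each countable language.
\end{theorem}

\begin{proof}
Otherwise choose, by recursion on $i<\delta$, theories $T_i$ in full languages $\tau_i$ that have no $\mu^+$-pseudo-model and are ${<}\kappa_i$-satisfiable, where $\kappa_i>\nu+|\tau_h|^\mu$ for all $h<i$. Lemma~\ref{wqo} gives $i<k$ with $S(T_i)\sqsubseteq S(T_k)$. This contradicts Lemma~\ref{transfer}.
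\end{proof}

The theorem applies to $\bL^2$ and to every level of sort logic, even if there is no inaccessible cardinal above $\delta$.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item The virtual \Vopenka\ principle.
\item For every infinite $\lambda$, every logic has a $\lambda$-pseudo-compactness cardinal.
\item Every logic has an $\omega$-pseudo-compactness cardinal.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and suppose that $\cL$ has no $\mu^+$-pseudo-compactness cardinal. We adapt the preceding proof so as to avoid global choice. Define an increasing sequence $\langle\alpha_i\mid i\in\mathrm{Ord}\rangle$ of $\beth$-fixed points above $\nu$ such that the following set $B_i$ is always nonempty. It consists of the pairs $(\tau,T)\in V_{\alpha_{i+1}}$ for which $\tau$ is full, $T\subseteq\cL(\tau)$ is ${<}\alpha_i$-satisfiable, and $T$ has no $\mu^+$-pseudo-model.

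Let $A_i$ be the disjoint union of the structures $S(T)$ for $(\tau,T)\in B_i$, with an equivalence relation marking the summands, together with a distinguished copy of $(i,<)$. By (1), $A_i\sqsubseteq A_k$ for some $i\neq k$. The well-ordered parts ensure that $i<k$. The embedding restricts to show that $S(T)\sqsubseteq S(T')$ for some $(\tau,T)\in B_i$ and $(\tau',T')\in B_k$. Since $\nu+|\tau|^\mu<\alpha_{i+1}\leq\alpha_k$, this contradicts Lemma~\ref{transfer}. So (2) holds, and (2) clearly implies (3).

Assume (3). Let $\mathcal C$ be a proper class of structures in a language belonging to $V_\xi$, where $\xi$ is a limit ordinal, and put $\chi=|V_\xi|^+$. Let $\cL$ extend $\bL_{\chi,\omega}$ by the Lindstr\"om quantifier for the copies of structures $(V_\beta,\in,\{B\})$ with $B\in\mathcal C\cap V_\beta$. Let $\kappa$ be an $\omega$-pseudo-compactness cardinal for $\cL$. Choose $A\in\mathcal C$ of rank $\rho\geq\kappa$ and a limit ordinal $\alpha>\rho,\xi$. Let $T$ consist of the $\cL$-theory of $(V_\alpha,\in)$ with a constant $c_x$ for each element $x$, together with
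\[
\{d_\eta\in d_\zeta\in c_\rho\mid\eta<\zeta\leq\alpha\}.
\]
Since $\rho\geq\kappa$, this theory is ${<}\kappa$-satisfiable.

Take an $\omega$-pseudo-model of $T$, and a renaming in its forth system that is defined on $\in$ and $c_A$. The new quantifier lets us identify the pseudo-model with some $V_\beta$, in which $c_A$ names a structure $B\in\mathcal C$. By Observation~\ref{generic}, the constants $c_x$ give a virtual $j:V_\alpha\to V_\beta$ with $j(A)=B$. Each element of $V_\xi$ has an $\bL_{\chi,\omega}$-definition valid in all transitive sets, so $j$ fixes $V_\xi$ pointwise. Hence $j$ restricts to an elementary embedding of $A$ into $B$. Finally, the constants $d_\eta$ show that $\rank B=j(\rho)>\alpha$, so $B\neq A$.
\end{proof}

Gitman and Hamkins \cite{GH} obtained from $0^\sharp$ a model of the virtual \Vopenka\ principle with no remarkable, and hence no virtually extendible, cardinals. In that model every logic has an $\omega$-pseudo-compactness cardinal. Thus the implication from (3) to (1) in \cite[Corollary 4.26]{BDGM} fails there.

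\section{Second-order logic and Erd\H{o}s cardinals}\label{second}

In this section we determine when Magidor's theorems on $\bL^2$ hold virtually. We begin with an embedding characterization that places no condition on the critical point.

\begin{defin}
An ordinal $\xi$ is \emph{movable} if for every $\alpha>\xi$ some virtual $j:V_\alpha\to V_\beta$ has $j(\xi)>\alpha$. An ordinal $\eta$ is an \emph{anchor} if, for all sufficiently large $\alpha$, every virtual $j:V_\alpha\to V_\beta$ fixes $\eta$.
\end{defin}

Since embeddings can be restricted, it suffices to check movability for unboundedly many $\alpha$. The movable ordinals form a final segment of the ordinals, and no anchor is movable.

\begin{lemma}\label{movable}
An infinite cardinal $\kappa$ is an $\omega$-pseudo-compactness cardinal for $\bL^2$ if and only if it is movable.
\end{lemma}

\begin{proof}
For a limit ordinal $\alpha>\kappa$, let $T_\alpha$ consist of $\Phi$, the elementary diagram of $(V_\alpha,\in)$, and the sentences $d_\eta\in d_\zeta\in c_\kappa$ for $\eta<\zeta\leq\alpha$. This theory is ${<}\kappa$-satisfiable. As in the proof of Theorem~\ref{main}, a pseudo-model of $T_\alpha$ gives a virtual $j:V_\alpha\to V_\beta$ with $j(\kappa)>\alpha$.

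Conversely, suppose $\kappa$ is movable. Use the notation of Section~\ref{vopenka} with $\mu=\omega$, coding $\sigma$ and $\bL^2(\sigma)$ as subsets of $V_\omega$. Let $T$ be ${<}\kappa$-satisfiable in a full language $\tau$. Choose $\alpha=\beth_\alpha>\kappa$ so that $V_\alpha$ contains $\tau$, $T$ and models of all subsets of $T$ of size less than $\kappa$. Take a virtual $j:V_\alpha\to V_\beta$ with $j(\kappa)>\alpha$. Since $V_\beta$ is correct about second-order satisfaction, $j(T)$ is ${<}j(\kappa)$-satisfiable. Also $j$ witnesses $S(T)\sqsubseteq S(j(T))$. Now apply Lemma~\ref{transfer}.
\end{proof}

\begin{lemma}\label{anchor}
If $\xi$ is not movable, then there is an anchor $\eta\geq\xi$.
\end{lemma}

\begin{proof}
Let $\alpha_0$ witness that $\xi$ is not movable, and put
\[
\eta=\sup\{\zeta\mid (V_{\alpha_0},\in,\xi)\sqsubseteq(V_\gamma,\in,\zeta)\text{ for some }\gamma\}.
\]
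Then $\xi\leq\eta\leq\alpha_0$. Choose $\theta=\beth_\theta>\alpha_0$ so large that each such $\zeta$ has a witness $\gamma<\theta$. Let $j:V_\alpha\to V_\beta$ be virtual, with $\alpha>\theta$. By elementarity,
\[
j(\eta)=\sup\{\zeta\mid (V_{j(\alpha_0)},\in,j(\xi))\sqsubseteq(V_\gamma,\in,\zeta)\text{ for some }\gamma<j(\theta)\}.
\]
But $j$ itself witnesses $(V_{\alpha_0},\in,\xi)\sqsubseteq(V_{j(\alpha_0)},\in,j(\xi))$. By transitivity the second set is contained in the first, so $j(\eta)\leq\eta$.
\end{proof}

If $\eta$ is an anchor, then so is $|V_{\eta+\omega}|$. Hence a movable ordinal exists exactly when the anchors are bounded. In that case the least movable ordinal is their supremum, and it is a strong limit cardinal.

\begin{theorem}\label{dichotomy}\
\begin{enumerate}
\item If $\delta$ is the least $\omega$-Erd\H{o}s cardinal, then $\bL^2$ has a least $\omega$-pseudo-compactness cardinal $\kappa$, and $\cf\kappa<\delta<\kappa$.
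\item If $L$ has no $\omega$-Erd\H{o}s cardinal, then the least $\omega$-pseudo-compactness cardinal for $\bL^2$ equals the least virtually extendible cardinal, whenever either exists.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose $\langle\eta_i\mid i<\delta\rangle$ is an increasing sequence of anchors. Choose $\alpha$ so large that every virtual $j:V_\alpha\to V_\beta$ fixes all of them. Lemma~\ref{wqo} gives $(V_\alpha,\in,\eta_i)\sqsubseteq(V_\alpha,\in,\eta_k)$ for some $i<k$, a contradiction. So the anchors form a set of order type less than $\delta$. By Lemma~\ref{movable}, their supremum is the required $\kappa$. The cardinal $\delta$ is an anchor, since it has the same definition in all sufficiently tall $V_\alpha$.

(2) Virtually extendible cardinals are movable. Conversely, let $\kappa$ be the least movable ordinal. Let $\alpha=\beth_\alpha>\kappa$ be so large that every virtual $j:V_\alpha\to V_\beta$ fixes all the anchors, and take such a $j$ with $j(\kappa)>\alpha$. If $\crit j<\kappa$, then $j$ fixes an ordinal above its critical point, contrary to Lemma~\ref{kunen}. So $\crit j=\kappa$. Since $\alpha$ can be taken arbitrarily large, $\kappa$ is virtually extendible.
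\end{proof}

For $\kappa^+$-pseudo-models there is no such dichotomy. It was shown in \cite[Theorem 4.9]{BDGM} that the least $\kappa^+$-pseudo-compactness cardinal $\kappa$ for $\bL^2$ is virtually extendible or lies above a measurable cardinal. We remove the second alternative.

\begin{theorem}\label{diagonal}\
\begin{enumerate}
\item The least $\kappa$ that is a $\kappa^+$-pseudo-compactness cardinal for $\bL^2$ equals the least virtually extendible cardinal, whenever either exists.
\item Every logic has a $\kappa^+$-pseudo-compactness cardinal $\kappa$ if and only if for every $n$ there is a virtually $C^{(n)}$-extendible cardinal.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorems 4.6 and 4.24]{BDGM}, a virtually extendible $\kappa$ is a $\kappa^+$-pseudo-compactness cardinal for $\bL^2$, and the right side of (2) implies the left. So suppose $\kappa$ is a $\kappa^+$-pseudo-compactness cardinal for $\bL^2$. We find a virtually extendible cardinal at most $\kappa$.

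Let $\alpha=\beth_\alpha>\kappa$. By Observation~\ref{generic}, a $\kappa^+$-pseudo-model of $T_\alpha$ gives a virtual $j:V_\alpha\to V_\beta$ with $j(\kappa)>\alpha$ such that $j\rest X\in V$ for all $X\subseteq V_\alpha$ in $V$ of size at most $\kappa$. Put $\gamma_0=\crit j$ and $\gamma_{n+1}=j(\gamma_n)$ as long as $\gamma_n\leq\kappa$.

We claim that the sequence passes $\kappa$. If not, it belongs to $V$, so $j$ fixes its supremum $\eta$. Then $j$ also fixes $|V_{\eta+2}|<\alpha$, and since $j(\kappa)>\alpha$, it follows that $|V_{\eta+2}|<\kappa$. Thus $j\rest V_{\eta+2}$ belongs to $V$, contrary to Kunen's theorem.

So $\gamma_n\leq\kappa<\gamma_{n+1}$ for some $n$. One sequence $\gamma_0,\dots,\gamma_n$ occurs for unboundedly many $\alpha$. By restriction, for every $\alpha>\kappa$ there is a virtual $j:V_\alpha\to V_\beta$ with
\[
\crit j=\gamma_0,\qquad j(\gamma_i)=\gamma_{i+1}\ \ (i<n),\qquad j(\gamma_n)>\kappa,\qquad j(\kappa)>\alpha.
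\]
Given $\alpha$, compose $n+2$ such embeddings, the first defined on $V_\alpha$ and each later one on the target of its predecessor. The result has critical point $\gamma_0$ and sends it above $\alpha$. Hence $\gamma_0$ is virtually extendible.

For (2), fix $m\geq1$ and replace $\Phi$ by a quantifier that recognizes the copies of $V_\beta$ for $\beta\in C^{(m)}$. Run the same argument with $\alpha\in C^{(m)}$. The restrictions have the right targets, because an embedding between two $\Sigma_m$-correct ranks maps $C^{(m)}$ into $C^{(m)}$.
\end{proof}

We can now answer \cite[Question 4.11]{BDGM}, which asks whether the two notions of pseudo-compactness ever differ.

\begin{cor}
If there is an $\omega$-Erd\H{o}s cardinal, then the least $\omega$-pseudo-compactness cardinal $\kappa$ for $\bL^2$ is not a $\kappa^+$-pseudo-compactness cardinal for $\bL^2$.
\end{cor}

\begin{proof}
Otherwise some $\gamma\leq\kappa$ is virtually extendible. Then $\gamma$ is movable and regular, so $\gamma=\kappa$. But $\kappa$ is singular.
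\end{proof}

We turn to the downward theorem. For an $\bL^2$-sentence $\Psi$ and a model $M$ of $\Psi$ in its finite language, let $m(M,\Psi)$ be the least size of a model $N\vDash\Psi$ with $N\sqsubseteq M$. The \emph{virtual LST number} of $\bL^2$ is the least cardinal above all these values, if there is one. Remarkable cardinals are above all these values \cite[Theorem 4.32]{BDGM}, and \cite[Question 4.33]{BDGM} asks whether the virtual LST number must be remarkable.

\begin{theorem}\label{lst}\
\begin{enumerate}
\item If there is an $\omega$-Erd\H{o}s cardinal, then the virtual LST number of $\bL^2$ exists and is not inaccessible. In particular, it is not remarkable.
\item If $L$ has no $\omega$-Erd\H{o}s cardinal, then the virtual LST number of $\bL^2$ equals the least remarkable cardinal, whenever either exists.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that if $M\sqsubseteq M'$ are both models of $\Psi$, then $m(M',\Psi)\leq m(M,\Psi)$.

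(1) Let $\delta$ be the least $\omega$-Erd\H{o}s cardinal. If $m$ took $\delta$ many values, then for a single $\Psi$ there would be models $\langle M_i\mid i<\delta\rangle$ with $m(M_i,\Psi)$ strictly increasing. This contradicts Lemma~\ref{wqo}. So the virtual LST number exists, and it is a successor or has cofinality less than $\delta$. It exceeds $\delta$, because some $\bL^2$-sentence describes $V_{\delta+\omega}$ up to isomorphism.

(2) Let $\kappa$ be the virtual LST number and let $\alpha_0>\kappa$. Choose $\alpha=\beth_\alpha>\alpha_0$ such that every value of $m$ is attained in $V_\alpha$. Note that $V_\alpha$ computes $m$ correctly. The LST property for $\Phi$ and $(V_\alpha,\in,\kappa,\alpha_0)$ gives a virtual $j:V_{\bar\alpha}\to V_\alpha$ with $\bar\alpha<\kappa$, $j(\bar\kappa)=\kappa$ and $j(\bar\alpha_0)=\alpha_0$ for some $\bar\kappa,\bar\alpha_0$. By elementarity, $\bar\alpha=\beth_{\bar\alpha}$.

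If $M\in V_{\bar\alpha}$ satisfies $\Psi$, then $M\sqsubseteq j(M)$, and so
\[
j(m(M,\Psi))=m(j(M),\Psi)\leq m(M,\Psi).
\]
Thus $m(M,\Psi)$ is fixed by $j$, and Lemma~\ref{kunen} shows that it lies below $\crit j$. Since $\bar\kappa$ is the least cardinal above all such values, $\bar\kappa\leq\crit j$. As $j$ moves $\bar\kappa$, equality holds. Now $j\rest V_{\bar\alpha_0}$ witnesses that $\kappa$ is remarkable at $\alpha_0$.
\end{proof}

The same proof works if the embeddings in the definition of $m$ are required to be $\bL^2$-elementary.

\section{Infinitary logic and weakly compact cardinals}\label{infinitary}

Following \cite[Definition 4.18]{BDGM}, call $\kappa$ \emph{virtually strongly compact} if for every $\lambda>\kappa$ there is a virtual $j:V_\alpha\to M$ with the following properties: $\alpha\geq\lambda$, $\crit j=\kappa$, $j(\kappa)>\lambda$, the set $M$ is transitive and closed under ${<}\kappa$-sequences, and $j''\lambda$ is covered by an element of $M$ of $M$-size less than $j(\kappa)$. These are the $\kappa^+$-pseudo-compactness cardinals for $\bL_{\kappa,\kappa}$ \cite[Theorem 4.20]{BDGM}. Question 4.21 of \cite{BDGM} asks whether $\bL_{\kappa,\omega}$ would suffice, as it does for strongly compact cardinals. We show that it characterizes a much weaker notion.

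\begin{theorem}\label{wc}
Suppose that $\kappa$ is uncountable and $2^\kappa=\kappa^+$. The following are equivalent.
\begin{enumerate}
\item $\kappa$ is weakly compact.
\item $\kappa$ is a $\kappa^+$-pseudo-compactness cardinal for $\bL_{\kappa,\omega}$.
\item $\kappa$ is an $\omega$-pseudo-compactness cardinal for $\bL_{\kappa,\omega}$.
\end{enumerate}
\end{theorem}

Weak compactness produces models of size $\kappa$ only, so the task is to assemble them into one structure that serves for a theory of arbitrary size. We use a chain construction in the spirit of Knight and Nadel's work on standard systems \cite{KN}. In this section, formulas are $\bL_{\kappa,\omega}$-formulas with finitely many free variables and parameters, and elementarity refers to such formulas.

\begin{lemma}\label{saturated}
Suppose that $\kappa$ is weakly compact and $2^\kappa=\kappa^+$. Every structure $N_0$ of size at most $\kappa$, in a language of size at most $\kappa$, has an elementary extension $N$ with the following property. If $q$ is a set of formulas in $\kappa$ variables with at most $\kappa$ parameters from $N$, and each subset of $q$ of size less than $\kappa$ is realized in $N$, then $q$ is realized in $N$.
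\end{lemma}

\begin{proof}
We build a continuous elementary chain $\langle N_i\mid i<\kappa^+\rangle$ of structures of size at most $\kappa$, with universes contained in $\kappa^+$. There are $\kappa^+$ possible sets $q$ with parameters in $\kappa^+$. List them so that each appears cofinally often. If the $i$th set has its parameters in $N_i$ and is realized in some elementary extension of $N_i$, then use the downward L\"owenheim--Skolem theorem to realize it in $N_{i+1}$. Otherwise put $N_{i+1}=N_i$. Let $N$ be the union.

Given $q$ as in the statement, choose a stage $i$ at which $q$ is listed and its parameters lie in $N_i$. The union of $q$ with the elementary diagram of $N_i$ has size at most $\kappa$, and $N$ witnesses that it is ${<}\kappa$-satisfiable. By weak compactness it has a model, so $q$ is realized in $N_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wc}]
Assume (1), and let $T\subseteq\bL_{\kappa,\omega}(\tau)$ be ${<}\kappa$-satisfiable. Let $Z$ be the set of subsets of $T$ of size less than $\kappa$, and choose a $\tau$-structure $F(x)\vDash x$ for each $x\in Z$. Take $\theta>\kappa$ with $\cf\theta\geq\kappa$ and $\tau,F\in V_\theta$. Let $A$ be $(V_\theta,\in)$ with constants for $\tau$, for $F$ and for the elements of $V_\kappa$. For a formula $\psi$ and $\vec a\in V_\theta$, write
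\[
[\psi(x,\vec a)]=\{x\in Z\mid A\vDash\psi(x,\vec a)\}.
\]

Call a proper $\kappa$-complete filter on $Z$ \emph{fine} if it contains $\{x\mid\phi\in x\}$ for each $\phi\in T$. These sets generate a fine filter. Any fine filter $\cD$ extends to one that decides $\kappa$ given sets $Y_i$. To see this, consider the tree of sequences that choose $Y_i$ or $Z\setminus Y_i$ for all $i$ below some $\xi<\kappa$, with $\cD$-positive intersection. Each level is nonempty because $2^{|\xi|}<\kappa$. A cofinal branch, together with $\cD$, generates the required filter.

Fix a fine filter $\cD_0$ deciding all the sets $[\psi(x)]$ without parameters. For a new constant $c$, the theory $\{\psi(c)\mid[\psi(x)]\in\cD_0\}$ is ${<}\kappa$-satisfiable and has size $\kappa$. Let $N_0$ be a model of it of size $\kappa$, and let $N$ be given by Lemma~\ref{saturated}.

Call $X$ \emph{suitable} if $V_\kappa\subseteq X\subseteq V_\theta$, $|X|=\kappa$ and ${}^{<\kappa}X\subseteq X$. Every subset of $V_\theta$ of size at most $\kappa$ lies in a suitable set. Call $e:X\to N$ \emph{admissible} if $X$ is suitable and there is a fine filter $\cD$ such that, for all formulas $\psi$ and all $\vec a\in X$,
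\[
N\vDash\psi(c,e(\vec a))\iff[\psi(x,\vec a)]\in\cD.
\]
The map on $V_\kappa$ given by the constants is admissible.

\emph{Claim. An admissible $e:X\to N$ extends to an admissible map on any suitable $X'\supseteq X$.}

Let $\cD$ witness admissibility, and let $\cD'\supseteq\cD$ be a fine filter deciding all the sets $[\psi(x,\vec a)]$ with $\vec a\in X'$. Using variables $v_b$ for $b\in X'\setminus X$, put
\[
q=\{\psi(c,e(\vec a),v_{\vec b})\mid\vec a\in X,\ \vec b\in X'\setminus X,\ [\psi(x,\vec a,\vec b)]\in\cD'\}.
\]
A realization of $q$ in $N$ gives the desired extension, so it suffices to realize small subsets of $q$. Suppose fewer than $\kappa$ members are given, arising from formulas $\psi_k(x,\vec a_k,\vec b_k)$. List their parameters from $X$ in a sequence $z\in X$, and their other parameters in a sequence $w\in V_\theta$, both of length less than $\kappa$. The indices are named by constants, so each $\psi_k$ can be rewritten as a formula $\psi'_k(x,z,w)$ that refers to entries of $z$ and $w$. The formula
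\[
\chi(x,z):=\exists w\bigwedge_k\psi'_k(x,z,w)
\]
belongs to $\bL_{\kappa,\omega}$. By $\kappa$-completeness, $[\chi(x,z)]\in\cD'$. Since $\cD$ already decides this set, it lies in $\cD$, and so $N\vDash\chi(c,e(z))$. Moreover, $N$ satisfies that the $i$th entry of $e(z)$ is $e(z(i))$. The entries of a witness for $\chi$ in $N$ therefore realize the given formulas. This proves the claim.

Let $\cM$ be the structure that $N$ regards as $F(c)$. Its universe consists of the elements that $N$ places in the universe of $F(c)$. For each $r\in N$ that $N$ regards as a symbol of $\tau$ of a given kind and standard arity, $\cM$ has a symbol $r$, interpreted as $N$ prescribes. If $e:X\to N$ is admissible, then $e\rest(\tau\cap X)$ is a renaming into this language. By the claim, these renamings and $\emptyset$ have the extension property.

Finally, let $f=e\rest(\tau\cap X)$ and $\phi\in T\cap\bL_{\kappa,\omega}(\dom f)$. List the symbols of $\phi$ in a sequence $z\in X$. Relativize the quantifiers of $\phi$ to the universe of $F(x)$, and replace its $i$th symbol by the interpretation of $z(i)$ in $F(x)$. This gives a formula $\phi^*(x,z)$ expressing $F(x)\vDash\phi$. By fineness, $N\vDash\phi^*(c,e(z))$, which says that $\cM\vDash f_*(\phi)$. So $\cM$ is a $\kappa^+$-pseudo-model of $T$, and (2) holds.

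Clearly (2) implies (3). Assume (3), and take an $\omega$-pseudo-model of the $\bL_{\kappa,\omega}$-diagram of $(V_{\kappa+\omega},\in)$ together with $\{c\in c_\kappa\}\cup\{c\neq c_\xi\mid\xi<\kappa\}$. Each $\xi<\kappa$ has an $\bL_{\kappa,\omega}$-definition; call the elements satisfying these definitions \emph{standard}. For any $a\in V_{\kappa+\omega}$, a renaming defined on $\in,c,c_\kappa,c_a$ gives a model $N\in V$ of the $\bL_{\kappa,\omega}$-theory of $(V_{\kappa+\omega},\in,\kappa,a)$. Extending the renaming to each $c_\xi$ shows that $c$ is a nonstandard element of $\kappa^N$. We apply this three times.

If $\kappa$ were singular, one sentence would say that all elements of $\kappa$ are standard, so $\kappa$ is regular. Next suppose that $a:\kappa\to\mathcal P(\mu)$ is injective, where $\mu<\kappa$, and let $y=\{i<\mu\mid N\vDash i\in a(c)\}$. One sentence says that any preimage of $y$ is standard, a contradiction. So $\kappa$ is inaccessible. Lastly, if $a$ is a $\kappa$-tree on $\kappa$, then the nodes of $N$ on standard levels are standard. The predecessors on these levels of a node on level $c$ form a cofinal branch through $a$. So $\kappa$ is weakly compact.
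\end{proof}

\begin{cor}
In $L$, the least weakly compact cardinal $\kappa$, if there is one, is a $\kappa^+$-pseudo-compactness cardinal for $\bL_{\kappa,\omega}$ and is not virtually strongly compact.
\end{cor}

\begin{proof}
Suppose $j:V_\alpha\to M$ witnesses virtual strong compactness for $\lambda=\kappa^+$. Then $M\supseteq j(L_\kappa)=L_{j(\kappa)}$ contains every subset of $\kappa$, so $\kappa$ is weakly compact in $M$. By elementarity there is a weakly compact cardinal below $\kappa$, a contradiction.
\end{proof}

It is stated in \cite[Theorem 4.19]{BDGM} that virtual strong compactness and virtual supercompactness coincide. The argument there omits a type that contains the image of a given type, and this does not entail omitting the image. In fact, Magidor's identity crisis persists in the virtual setting.

\begin{prop}
Relative to a strongly compact cardinal, it is consistent that a virtually strongly compact cardinal is not virtually supercompact.
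\end{prop}

\begin{proof}
By \cite{Mag76}, we may assume that the least measurable cardinal $\kappa$ is strongly compact. Restricting ultrapower embeddings by fine measures to ranks of cofinality at least $\kappa$ shows that $\kappa$ is virtually strongly compact. A virtual $j:V_{\bar\alpha}\to V_{\kappa+\omega}$ with $j(\crit j)=\kappa$ would make $\crit j$ a smaller measurable cardinal.
\end{proof}

The hypothesis $2^\kappa=\kappa^+$ was used only in Lemma~\ref{saturated}. Removing it resembles the problem of passing from $\aleph_1$ to $\aleph_2$ in the construction of models of arithmetic with a prescribed standard system.

\begin{question}
Does Theorem~\ref{wc} hold without the assumption $2^\kappa=\kappa^+$?
\end{question}

\end{document}
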